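\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\calF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\pos}{\mathsf{POS}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\harm}{\mathsf{harm}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\one}{\mathbf 1}
\newcommand{\NC}{\textsc{NormClst}}
\newcommand{\DC}{\textsc{DemCov}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{informal}{Informal Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Minimum-Norm $k$-Clustering with the Optimal Factor Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{minimum-norm $k$-clustering}. Facilities and clients lie in a metric space, and $k$ facilities must be opened so as to minimize a given monotone symmetric norm of the vector of service costs. Special cases include $k$-supplier, $k$-median and ordered $k$-median. The best published polynomial-time ratio is $408+\epsilon$ [Chakrabarty and Swamy, STOC 2019], while every ratio below $3$ is NP-hard.

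We first give a deterministic polynomial-time $(3+\epsilon)$-approximation that opens $k+O_\epsilon(\log^3 n)$ facilities. It rounds the natural relaxation under a barrier potential that controls all quantiles of the cost vector at once.

We then remove the extra facilities and obtain a deterministic $(3+\epsilon)$-approximation with $k$ facilities in quasi-polynomial time. Hence $3$ is the exact approximation threshold for quasi-polynomial-time algorithms, unless NP has such algorithms. The same ratio holds under a knapsack constraint, for polylogarithmically many client groups simultaneously, and with $z$ outliers if $(1+\epsilon)z$ clients may be discarded.
\end{abstract}

\section{Introduction}

Let $d$ be a metric on a set $\calF\cup\calC$ of $n$ facilities and clients. Opening $S\subseteq\calF$ gives client $j$ the service cost $d(j,S)=\min_{i\in S}d(i,j)$. The classical clustering problems require $|S|\le k$ and differ in how they aggregate these costs. Taking the maximum gives $k$-supplier, whose approximation threshold is $3$~\cite{HS}. Taking the sum gives $k$-median, whose threshold was recently shown to be $1+2/e$~\cite{OAI}.

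Ordered $k$-median lies between the two: it takes a weighted sum of the sorted costs, with larger weights on larger costs. After a sequence of works~\cite{AS,BSS,CS18}, Chakrabarty and Swamy~\cite{CS19} obtained the ratio $5+\epsilon$. Deng and Zhang~\cite{DZ} gave constant factors under further constraints, including $127$ with outliers and $41.6$ with a knapsack constraint.

All these objectives are monotone symmetric norms. Chakrabarty and Swamy~\cite{CS19} introduced the problem of minimizing an arbitrary such norm and gave a $(408+\epsilon)$-approximation (stated for $\calF=\calC$, with an oracle for optimizing over the unit ball). Pulyassary and Swamy~\cite{PS} report it as the only known polynomial-time guarantee with $k$ facilities, and give a fast $O(1)$-approximation with $O(k)$ facilities. The ratio $3+\epsilon$ was known in time exponential in $k$~\cite{DLP}, and with $O(k\log n/\epsilon)$ facilities~\cite{GMS}. It is thus natural to ask whether any symmetric norm is harder to approximate than the maximum.

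\subsection{Our Contributions}

For quasi-polynomial-time algorithms, we show that none is.

\begin{informal}
For every fixed $\epsilon>0$, minimum-norm $k$-clustering has a deterministic $(3+\epsilon)$-approximation that runs in quasi-polynomial time, and one that runs in polynomial time and opens $k+O(\log^3n)$ facilities.
\end{informal}

The factor $3$ is optimal in both statements. The algorithms produce a list of solutions without looking at the norm, and use a value oracle only to select the best one. The underlying guarantee is coordinate-wise: for every solution $O$, some listed solution has each quantile of its cost vector bounded by essentially three times that of $O$, after the ranks are stretched by $1+\epsilon$. The quasi-polynomial algorithm extends to knapsack constraints, outliers and groups (Theorem~\ref{thm:general}). In particular, it gives the optimal ratio for the ordered knapsack median problem of~\cite{DZ}.

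We do not obtain ratio $3+\epsilon$, polynomial time and $k$ facilities all at once. Our result for outliers discards up to $(1+\epsilon)z$ clients, whereas~\cite{DZ} discards exactly $z$. The matching lower bound is for the general model, in which $\calF$ may differ from $\calC$.

\subsection{Our Techniques}

As in~\cite{CS19}, we guess $m=O(\log n/\epsilon)$ quantiles of the optimal cost vector. Each quantile limits the number of client balls of one radius that may contain no open facility. We must meet all $m$ limits with one solution after tripling the radii. Meeting each in expectation is not enough, because a norm may be the maximum of many ordered objectives.

\paragraph{Rounding.}
We start from the step of Byrka et al.~\cite{BGH}: open a facility, and delete the fractional facilities that have it among their nearest unit of mass. This step also underlies~\cite{OAI,HMM}, and~\cite{HMM} derandomizes it with a potential for a single linear cost. We analyze it ball by ball. On average, the harm it does to a ball is at most the benefit, where the ball counts as served once its threefold enlargement contains an open facility. A slightly concave cost on the missing mass turns this into a multiplicative gap. The gap pays for a logarithmic barrier on each of the $m$ limits. Large deletions are split into groups, as in~\cite{BGH}, but we size the groups by their effect on the barrier. The surplus is then polylogarithmic.

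\paragraph{Removing the surplus.}
Li and Svensson~\cite{LS} remove a constant surplus for $k$-median, and Cohen-Addad et al.~\cite{CGLSS} remove a logarithmic one. These arguments reassign a cheap part of the solution at a larger factor, which the maximum norm does not allow. We use a different dichotomy. If two optimal facilities can be replaced by one at negligible loss, we guess the replacement and save a facility. Polylogarithmically many savings pay for the surplus. While no saving exists, the optimal facilities are so well separated that we can, with few guesses, isolate them one at a time in independent bundles. The bundles are taken in order of radius, as in Plesn\'ik's algorithm for priority $k$-center~\cite{Ple}, and can be rounded with no surplus.

\subsection{Related Work}

Iterative rounding gives constant factors for $k$-median with outliers and for knapsack median~\cite{KLS}, with ratio $6.387+\epsilon$ for the latter~\cite{GMZ}. Ghadiri, Singh and Vempala~\cite{GSV} give constant factors for several groups with $\ell_p$ objectives. Our intermediate covering problem is a weighted form of colorful priority $k$-supplier~\cite{BCCN,ChS} with slack in the outlier bounds.

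\section{Minimum-Norm Clustering}

We work with a generic problem \NC. An instance consists of $(\calF,\calC,d)$, integer weights $\wt_i\ge0$ for $i\in\calF$, a budget $W$, and a number $z<|\calC|$ of outliers. Let $q=|\calC|-z$. For $S\subseteq\calF$ and $z'\ge z$, obtain $\vec c(S,z')\in\mathbb R^q$ by sorting the service costs in non-increasing order, deleting the first $z'$, and padding with zeros. Given a monotone symmetric norm $f$ on $\mathbb R^q$, the goal is to minimize $f(\vec c(S,z))$ subject to $\wt(S)\le W$. Minimum-norm $k$-clustering is the case $\wt\equiv1$, $W=k$, $z=0$. We write $|I|$ for the encoding length of an instance.

\subsection{Reduction from Norms to Demands}

An instance of \emph{demand cover} (\DC) consists of $(\calF,d,\wt,W)$ and a finite family of \emph{demands}. A demand $b$ has a radius $r_b\ge0$, a possibly empty set $F_b\subseteq\calF$ of diameter at most $2r_b$, and a penalty vector $w_b\in\mathbb Q_{\ge0}^m$. We say that $b$ \emph{contains} the members of $F_b$. Let $R$ be the number of distinct radii.

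A set $O\subseteq\calF$ is \emph{feasible} if $\wt(O)\le W$ and
\[
\sum_{b:\,F_b\cap O=\emptyset}w_b\le\one .
\]
Vector inequalities are coordinate-wise. A facility $p$ \emph{reaches} $b$ if $d(p,i)\le2r_b$ for some $i\in F_b$. Let $\loss(S)$ be the sum of $w_b$ over the demands that no member of $S$ reaches.

\begin{lemma}\label{lem:reduction}
Let $\epsilon\in(0,1]$, $\alpha=(1+\epsilon)^2$ and $z'=\lfloor(1+\epsilon)z\rfloor$. From an instance of \NC{} one can construct $(n/\epsilon)^{O(1/\epsilon)}$ instances of \DC, each with $R\le m=O(\log n/\epsilon)$, with the following property. Every nonempty $O$ with $\wt(O)\le W$ is feasible in one of them in which, for every $S$ with $\loss(S)\le(1+\epsilon/2)\one$, the vectors $o=\vec c(O,z)$ and $c=\vec c(S,z')$ satisfy
\begin{equation}\label{eq:quantile}
c_i\le3(1+\epsilon)\,o_{\lceil i/\alpha\rceil}+3\epsilon\,o_1/q\qquad\text{for all }i\in[q].
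\end{equation}
Moreover, $f(c)\le(3+24\epsilon)f(o)$ for every monotone symmetric norm $f$.
\end{lemma}

Let $\mathrm{Top}_L(v)$ be the sum of the $L$ largest entries of $v$. We use the standard majorization principle (see~\cite{CS19,PS}).

\begin{fact}\label{fact:major}
If $u,v\in\mathbb R^q_{\ge0}$ and $\mathrm{Top}_L(u)\le\rho\,\mathrm{Top}_L(v)$ for all $L\in[q]$, then $f(u)\le\rho f(v)$ for every monotone symmetric norm $f$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\pos$ consist of $0$ and the numbers $\lfloor(1+\epsilon)^s\rfloor<q$ with $s\in\mathbb Z_{\ge0}$. Guess $o_1$, which is one of at most $n^2$ distances, and form the grid
\[
\{o_1(1+\epsilon)^{-s}:s=0,\dots,\lceil\log_{1+\epsilon}(q/\epsilon)\rceil\}.
\]
For $\ell\in\pos$, guess the smallest grid value $t_\ell\ge o_{\ell+1}$. Then $t_\ell\le(1+\epsilon)o_{\ell+1}+\epsilon o_1/q$. The sequence $(t_\ell)$ is monotone, and both its length and the grid size are $O(\log(n/\epsilon)/\epsilon)$. So there are $(n/\epsilon)^{O(1/\epsilon)}$ guesses.

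Use one coordinate for each $\ell\in\pos$. For each client $j$ and each $\ell$, create a demand with radius $t_\ell$ and set $\{i\in\calF:d(i,j)\le t_\ell\}$. Its penalty is $1/\max\{z+\ell,1/2\}$ in coordinate $\ell$ and zero elsewhere. At most $z+\ell$ clients have $d(j,O)>t_\ell$, so $O$ is feasible.

If $S$ reaches the demand $(j,\ell)$, then $d(j,S)\le3t_\ell$. Hence the number of clients with $d(j,S)>3t_\ell$ is at most
\[
\lfloor(1+\epsilon/2)(z+\ell)\rfloor\le z+\ell+\lfloor\epsilon\max\{z,\ell\}\rfloor\le z'+\lfloor(1+\epsilon)\ell\rfloor .
\]
This includes the case $z+\ell=0$, where a single unreached demand has penalty $2$. Therefore $c_i\le3t_\ell$ whenever $i>(1+\epsilon)\ell$.

Given $i\in[q]$, let $x=\lceil i/\alpha\rceil-1$, so that $\alpha x<i$. If $x=0$, take $\ell=0$. Otherwise let $\ell$ be the floor of a power of $1+\epsilon$ in $[x,(1+\epsilon)x]$. In both cases $\ell\ge x$ and $(1+\epsilon)\ell<i$, so $\ell\in\pos$ and $c_i\le3t_\ell$. Since $o_{\ell+1}\le o_{x+1}$, this proves~\eqref{eq:quantile}.

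Finally, we claim that $\sum_{i\le L}o_{\lceil i/\alpha\rceil}\le\alpha\,\mathrm{Top}_L(o)$. If $o$ consists of $x$ ones followed by zeros, this reads $\min\{L,\lfloor\alpha x\rfloor\}\le\alpha\min\{L,x\}$, and every non-increasing non-negative vector is a conic combination of such vectors. Summing~\eqref{eq:quantile} now gives $\mathrm{Top}_L(c)\le(3(1+\epsilon)^3+3\epsilon)\mathrm{Top}_L(o)\le(3+24\epsilon)\mathrm{Top}_L(o)$. Apply Fact~\ref{fact:major}.
\end{proof}

\subsection{Application: Minimum-Norm $k$-Clustering}

Section~\ref{sec:cover} gives two algorithms for \DC. Together with Lemma~\ref{lem:reduction}, they yield our main result.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, there are deterministic algorithms for minimum-norm $k$-clustering, with $f$ given by a value oracle, that find a solution of cost at most $3+\epsilon$ times the optimum and
\begin{enumerate}[label=(\alph*)]
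\item open $k+O(\epsilon^{-4}\log^3n)$ facilities, in time $(|I|/\epsilon)^{O(1/\epsilon)}$;
\item open at most $k$ facilities, in time $(|I|/\epsilon)^{O(\epsilon^{-6}\log^4n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider each instance given by Lemma~\ref{lem:reduction}. For (a), solve the relaxation~\eqref{eq:lp} below, and if its value is at most $k$, round it by Theorem~\ref{thm:round} with parameter $\epsilon/8$. For (b), apply Theorem~\ref{thm:exact} with parameter $\epsilon/8$. Return the best solution found under $f$. In the instance that corresponds to an optimal $O$, the solution has loss at most $(1+\epsilon/2)\one$, hence ratio $3+24\epsilon$. Rescale $\epsilon$.
\end{proof}

\begin{remark*}
The factor $3$ is tight already for the maximum norm~\cite{HS}. Take a set cover instance, with sets as facilities and elements as clients. Let incident pairs have distance $1$, other facility--client pairs distance $3$, and all remaining pairs distance $2$. Any solution of cost below $3$ is a cover. Taking $t$ disjoint copies of the set system turns the gap between $k$ and $k+1$ sets into a gap of $t$ sets. So a polylogarithmic surplus does not help either.
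\end{remark*}

\subsection{Application: Knapsack, Outliers and Groups}

Let $\calC_1,\dots,\calC_g\subseteq\calC$ be possibly overlapping groups with outlier bounds $z_a<|\calC_a|$. Let $\vec c_a$ denote the cost vector of group $a$.

\begin{theorem}\label{thm:general}
In deterministic time $|I|^{\mathrm{poly}(g,\log n,1/\epsilon)}$ one can list sets of weight at most $W$ such that, for every nonempty $O$ with $\wt(O)\le W$, some listed $S$ satisfies
\[
f\big(\vec c_a(S,\lfloor(1+\epsilon)z_a\rfloor)\big)\le(3+\epsilon)\,f\big(\vec c_a(O,z_a)\big)
\]
for all $a\in[g]$ and all monotone symmetric norms $f$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduction} to each group. For every choice of one instance per group, take the union of the demands on disjoint sets of coordinates. Then $R\le m=O(g\log n/\epsilon)$. Apply Theorem~\ref{thm:exact} with parameter $\epsilon/8$, and rescale $\epsilon$.
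\end{proof}

\section{Demand Cover}\label{sec:cover}

We first solve \DC{} with an additive violation of the budget, and then use this algorithm to meet the budget exactly. Throughout, $\epsilon\in(0,1/4]$ is rational, $n\ge\max\{|\calF|,2\}$, $H_u$ is the $u$-th harmonic number, and
\[
h=\left\lceil m+2+100\,mH_n^2\,\epsilon^{-2}\ln(3/\epsilon)\right\rceil=O(\epsilon^{-3}m\log^2n).
\]

\subsection{The Case of an Additive Surplus}

For $y\in[0,1]^\calF$, let $v(y)=\sum_b(1-y(F_b))^+\,w_b$ and $\wt(y)=\sum_i\wt_iy_i$. The natural relaxation is
\begin{equation}\label{eq:lp}
\min\{\wt(y):\ v(y)\le\one,\ y\in[0,1]^\calF\},
\end{equation}
which is a linear program after adding one variable per demand.

\begin{theorem}\label{thm:round}
Suppose that all weights are at most $\omega$. Given $y\in[0,1]^\calF$ with $v(y)\le2\cdot\one$, one can find in deterministic polynomial time a set $S$ with
\[
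\wt(S)\le\wt(y)+h\omega\qquad\text{and}\qquad\loss(S)\le v(y)+3\epsilon\one .
\]
\end{theorem}

If $\omega=0$, we open every facility. So assume $\omega>0$, and put
\[
\delta=\epsilon/H_n,\qquad\beta=\delta/10,\qquad\Lambda=\omega/\beta^2 .
\]

\paragraph{States.}
A state is a pair $(S,Y)$, where $S$ is the set of open facilities and $Y$ is a set of \emph{copies} of facilities. A copy has the location and weight of its facility, belongs to the same demands, and represents mass $1/n$. A demand is \emph{pending} if $S$ does not reach it. Its \emph{deficit} is $u_b=(n-|Y\cap F_b|)^+$.

\paragraph{The potential.}
For $u\in\{0,\dots,n\}$, define
\[
\phi(u)=\frac un\big(1+\delta(H_n-H_u)\big),\qquad\text{so that}\qquad\frac un\le\phi(u)\le(1+\epsilon)\frac un .
\]
The \emph{slack} of coordinate $a\in[m]$ is
\[
\sigma_a=v(y)_a+3\epsilon-\sum_{b\text{ pending}}\phi(u_b)\,w_{b,a}.
\]
Here $y$ always denotes the input vector. A state is \emph{valid} if all slacks are positive, and its potential is then
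\[
\Psi=\wt(S)+\frac{\wt(Y)}n-\Lambda\sum_{a\in[m]}\ln\sigma_a .
\]
The following core lemma is proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:step}
Given a valid state with $|Y|\ge n$, one can find in polynomial time a valid state with fewer copies and no larger potential.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Start with $S=\emptyset$ and $\lceil ny_i\rceil$ copies of each facility $i$. Then $|Y|\le n^2$, $\wt(Y)/n\le\wt(y)+\omega$, and $u_b/n\le(1-y(F_b))^+$. Hence $\sigma_a\ge3\epsilon-\epsilon\,v(y)_a\ge\epsilon$ for each $a$.

Apply Lemma~\ref{lem:step} until $|Y|<n$. Slacks never exceed $3$, so comparing the first and last potentials gives
\[
\wt(S)\le\wt(y)+\omega+\Lambda m\ln(3/\epsilon).
\]
By validity and $\phi(u)\ge u/n$, the mass vector of the remaining copies lies in the polytope
\[
\Big\{x\in\mathbb R^\calF_{\ge0}:\ x(\calF)\le1,\ \sum_{b\text{ pending}}(1-x(F_b))\,w_b\le v(y)+3\epsilon\one\Big\}.
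\]
Take a vertex $x$ and add its support, which has size at most $m+1$, to $S$. Every term of the sum is non-negative, and a demand that is still unreached has $x(F_b)=0$. Both bounds follow.
\end{proof}

\subsection{The Case of an Exact Budget}

Let $\kappa=3$ if all weights are equal, and $\kappa=2R+1$ otherwise.

\begin{theorem}\label{thm:exact}
If an instance of \DC{} has a feasible set, then one can find $S$ with $\wt(S)\le W$ and $\loss(S)\le(1+4\epsilon)\one$ in deterministic time $(|I|/\epsilon)^{O(\kappa mh/\epsilon)}$.
\end{theorem}

Put $s^\star=2\kappa h$ and $\gamma=\epsilon/(2s^\star+m+1)$. We first describe a pre-processing procedure that knows a feasible set. Only a few of its steps use this knowledge, and we will enumerate them.

\paragraph{The state.}
The procedure keeps a set $S_0$ of open facilities, a set of \emph{live} facilities, and disjoint \emph{bundles} of facilities that are no longer live. Each demand is \emph{live}, \emph{settled}, \emph{discarded}, or \emph{attached} to one bundle. There are also a counter $s$ and a weight level $\eta$. Initially everything is live, $S_0=\emptyset$, $s=0$ and $\eta=\max_i\wt_i$.

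The \emph{reference solution} consists of a set $O$ of live facilities and one facility $o_U$ in each bundle $U$. Initially $O$ is the feasible set. The \emph{penalty} of the reference solution is the sum of $w_b$ over the discarded demands, the live demands containing no member of $O$, and the demands attached to a bundle $U$ that do not contain $o_U$.

\paragraph{Radii, savings and pivots.}
The following notions refer to the current state. The \emph{size} of a demand is $\|w_b\|_1$. For a live facility $i$, let $\tau_i$ be the least $r$ such that the live demands that contain $i$ and have radius at most $r$ have total size greater than $\gamma$. Let $\tau_i=\infty$ if there is no such $r$. Thus
\begin{equation}\label{eq:light}
\text{the live demands $b$ containing $i$ with $r_b<\tau_i$ have total size at most $\gamma$.}
\end{equation}
Let $N(i)=\{p\text{ live}:d(p,i)\le2\tau_i\}$ and $N^2(i)=\bigcup_{p\in N(i)}N(p)\supseteq N(i)$.
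\begin{itemize}
\item A \emph{saving} is a pair $(A,P)$, where $A\subseteq O$ has at most two members and $P$ consists of at most one live facility, such that $\wt(A)-\wt(P)\ge\eta$ and each $o\in A$ has $\tau_o=\infty$ or $P\cap N(o)\ne\emptyset$.
\item A live facility $i$ is \emph{dominated} if some $p\in N(i)$ has $\wt_p\le\wt_i-\eta$, or if $\tau_i=\infty$ and $\wt_i\ge\eta$.
\item A live facility $i$ is a \emph{pivot} if $\wt_i\ge3\eta$, $\tau_i<\infty$, and $\tau_p\ge\tau_i$ for all $p\in N^2(i)$.
\end{itemize}
For a pivot $i$, let $\calD_i$ be the family of live demands that contain $i$ and have radius at most $\tau_i$. Let $U_i$ be the set of live facilities $p$ such that the demands of $\calD_i$ containing $p$ make up more than half of the total size of $\calD_i$. Any two members of $U_i$ lie in a common demand of $\calD_i$. Hence
\begin{equation}\label{eq:bundle}
i\in U_i\subseteq N(i)\qquad\text{and}\qquad\mathrm{diam}(U_i)\le2\tau_i .
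\end{equation}

\paragraph{Pre-processing.}
While $s<s^\star$ and $2\kappa\eta\ge1$, perform the first applicable step below. Ties in Steps~2 and~3 are broken by a fixed order of $\calF$.
\begin{enumerate}
\item \emph{Save.} If there is a saving $(A,P)$, add $P$ to $S_0$, settle the live demands that $P$ reaches, remove $A$ from $O$, and increase $s$ by one.
\item \emph{Delete.} If some facility is dominated, it ceases to be live.
\item If there is a pivot $i$, do one of the following.
\begin{enumerate}
\item \emph{Discard.} If $O\cap U_i=\emptyset$, discard the demands of $\calD_i$ that contain no member of $O$.
\item \emph{Freeze.} Otherwise, make $U=U_i$ a bundle and move a member of $O\cap U$ out of $O$ to become $o_U$. Each live demand $b$ that contains a member of $U$ is settled if $r_b\ge\tau_i$, and attached to $U$ if $r_b<\tau_i$.
\end{enumerate}
\item \emph{Halve.} Replace $\eta$ by $\eta/2$.
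\end{enumerate}
The next lemma is proved in Appendix~\ref{app:exact}.

\begin{lemma}\label{lem:invariant}
Throughout the procedure, $O$ consists of live facilities and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\wt(S_0)+\wt(O)+\sum_U\wt_{o_U}\le W-s\eta$.
\item The penalty of the reference solution is at most $(1+2\gamma s)\one$.
\item Each settled demand is reached by $S_0$, or by every member of some bundle.
\item For each bundle $U$ and $p\in U$, the demands attached to $U$ that contain $p$ have total size at most $\gamma$.
\item Every live facility has weight at most $2\kappa\eta$.
\item In Step~3, $|O\cap N(i)|\le1$, and a Discard step discards total size at least $\gamma/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Enumeration.}
There are at most $s^\star$ Save steps. By (ii), the discarded demands have total size at most $2m$, so by (vi) there are at most $4m/\gamma$ Discard steps. Delete and Freeze steps occur at most $n$ times in total, and Halve steps polynomially often.

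Consider the state without the reference solution. The effect of a Save step on it is determined by $P$. The effect of a Discard step is determined by $O\cap N(i)$, since every live member of a demand of $\calD_i$ lies in $N(i)$. Each of these sets has at most one element. Any other step is determined by the state, once we know that it is neither a Save nor a Discard. We may therefore enumerate the positions, types and facilities of the $O(m/\gamma)=O(\kappa mh/\epsilon)$ Save and Discard steps. We complete each candidate as below and check the result. It remains to analyze the correct candidate.

\emph{The final relaxation.}
Let $L$ be the set of live facilities at the end, and let $\omega$ be their maximum weight (zero if $L=\emptyset$). If $s=s^\star$, then $h\omega\le2\kappa h\eta=s\eta$ by (v). Otherwise $2\kappa\eta<1$, and $\omega=0$ because weights are integers. In both cases $h\omega\le s\eta$.

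Take a variable $y_i\in[0,1]$ for each facility in $L$ or in a bundle. Minimize $\wt(y)$ subject to $y(U)=1$ for all bundles $U$ and
\[
\sum_{b\text{ discarded}}w_b+\sum_U\ \sum_{b\text{ attached to }U}(1-y(F_b\cap U))\,w_b+\sum_{b\text{ live}}(1-y(F_b\cap L))^+\,w_b\le(1+2\gamma s^\star)\one .
\]
The reference solution is feasible by (ii). By (i), the optimal $y$ therefore satisfies $\wt(S_0)+\wt(y)\le W-h\omega$.

\emph{Rounding.}
Apply Theorem~\ref{thm:round} to the live demands, with their sets and $y$ restricted to $L$. This increases the weight by at most $h\omega$. The loss on the live demands exceeds the third sum by at most $3\epsilon\one$.

For the bundles, consider the non-negative vectors $x$ on the bundle facilities with $x(U)=1$ for all $U$, whose weight and whose second sum are at most those of $y$ on the same facilities. Take a vertex $x$ of this polytope. Apart from non-negativity and the bundle equations there are $m+1$ constraints, so at most $m+1$ bundles are fractional. In each bundle, open a lightest facility in the support of $x$. This does not increase the weight. By (iv), a fractional bundle $U$ increases each coordinate of the second sum by at most $\sum_{p\in U}x_p\gamma=\gamma$.

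Let $S$ consist of $S_0$ and the facilities opened in these two roundings. Then $\wt(S)\le W$, and $S$ reaches all settled demands by (iii). Hence
\[
\loss(S)\le\big(1+2\gamma s^\star+(m+1)\gamma+3\epsilon\big)\one=(1+4\epsilon)\one.\qedhere
\]
\end{proof}

\begin{remark*}
The running time in Theorem~\ref{thm:exact} cannot be polynomial in $m$ unless $\mathrm P=\mathrm{NP}$. This follows from the vertex cover reduction used for colorful $k$-center in~\cite{AAKZ}. Let the vertices be distinct facilities, and give each edge a coordinate with two demands of radius $0$ and penalty $1$, one per endpoint. A set with loss below $2$ in every coordinate is a vertex cover. A polynomial-time version of Theorem~\ref{thm:main}(b) along these lines would thus have to use that $m=O(\log n)$, or that the demands of Lemma~\ref{lem:reduction} are nested.
\end{remark*}

\appendix

\section{Missing Proof for the Additive Surplus}\label{app:round}

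Fix a valid state with $|Y|\ge n$. In this section, $b$ ranges over the pending demands. For $0\le u<n$, direct calculation gives
\[
\Delta(u):=\phi(u+1)-\phi(u)=\frac{1-\delta+\delta(H_n-H_u)}n .
\]
Thus $\Delta$ is positive, decreasing and at most $2/n$, and
\begin{equation}\label{eq:gap}
\phi(u)=u\Delta(u)+\frac{\delta u}n\ge(1+5\beta)\,u\Delta(u).
\end{equation}

For each copy $i\in Y$, fix a set $\mathsf{In}(i)$ of $n$ copies nearest to $i$, including $i$ itself. For $p\in Y$, let $K(p)=\{i\in Y:p\in\mathsf{In}(i)\}$. Each copy lies in exactly $n$ of these sets, so
\begin{equation}\label{eq:balance}
\sum_{p\in Y}\Big(\wt_p-\frac{\wt(K(p))}n\Big)=0 .
\end{equation}
Give each demand the price $\pi_b=\sum_aw_{b,a}/\sigma_a$. For $p\in Y$ and $Q\subseteq K(p)$, define
\[
\gain(p)=\sum_{b:\,p\in F_b}\pi_b\,\phi(u_b),\qquad
\harm(p,Q)=\sum_{i\in Q}\ \sum_{\substack{b:\,i\in F_b\\p\text{ does not reach }b}}\pi_b\,\Delta(u_b),
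\]
and let $\harm(p)=\harm(p,K(p))$.

\begin{lemma}\label{lem:drift}
$\sum_{p\in Y}\gain(p)\ge(1+5\beta)\sum_{p\in Y}\harm(p)$.
\end{lemma}

\begin{proof}
Fix a demand $b$ and a copy $i\in Y\cap F_b$. We claim that at most $u_b$ members of $\mathsf{In}(i)$ fail to reach $b$. Suppose that some $p\in\mathsf{In}(i)$ fails, so $d(p,i)>2r_b$. Every copy in $F_b$ is within $2r_b$ of $i$, so it also belongs to $\mathsf{In}(i)$, and it reaches $b$. This leaves at most $n-|Y\cap F_b|\le u_b$ members that fail.

The pair $(b,i)$ therefore contributes at most $\pi_bu_b\Delta(u_b)$ to $\sum_p\harm(p)$. It contributes $\pi_b\phi(u_b)$ to $\gain(i)$. Apply~\eqref{eq:gap} and sum over all pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
For $Q\subseteq K(p)$, the \emph{move} $(p,Q)$ opens the facility of $p$ and deletes $Q\cup\{p\}$ from $Y$. All demands reached by $p$, including those containing $p$, stop being pending. For any other demand $b$, each deleted copy in $F_b$ raises $\phi(u_b)$ by at most $\Delta(u_b)$, because $\Delta$ is decreasing. The new slacks therefore satisfy
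\[
\sigma_a'\ge\sigma_a(1+\lambda_a-\mu_a),\quad\text{where }\lambda_a,\mu_a\ge0,\quad\sum_a\lambda_a=\gain(p),\quad\sum_a\mu_a=\harm(p,Q).
\]

\paragraph{(I) Some $p$ has $\gain(p)>\beta$.}
The move $(p,\emptyset)$ preserves validity. Since $\prod_a(1+\lambda_a)\ge1+\gain(p)$, it changes $\Psi$ by at most $\omega-\Lambda\ln(1+\beta)\le\omega-\omega/(2\beta)<0$.

\paragraph{(II) Every $p$ has $\gain(p)\le\beta$.}
Consider a move with $\harm(p,Q)\le2\beta$. It preserves validity, as $2\beta<1/2$. We have $-\ln(1+t)\le-t+t^2$ for $t\ge-1/2$, and $(\lambda_a-\mu_a)^2\le\beta\lambda_a+2\beta\mu_a$. So the move changes $\Psi$ by at most
\[
\score(p,Q):=\wt_p-\frac{\wt(Q)}n+\Lambda\big((1+2\beta)\harm(p,Q)-(1-\beta)\gain(p)\big).
\]

For each $p$, call $i\in K(p)$ \emph{large} if $\harm(p,\{i\})>\beta$. The copy $p$ itself has harm zero and is not large. Greedily partition the copies of $K(p)$ that are not large into $g_p\ge1$ groups, each of harm at most $2\beta$, and all but one of harm at least $\beta$. If there are $l_p$ large copies, then $(g_p-1+l_p)\beta\le\harm(p)$. Summing over the groups $Q$ of $p$, and using $\omega/\beta=\Lambda\beta$,
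\begin{align*}
\sum_Q\score(p,Q)
&\le\wt_p-\frac{\wt(K(p))}n+(g_p-1+l_p)\,\omega+\Lambda\big((1+2\beta)\harm(p)-(1-\beta)\gain(p)\big)\\
&\le\wt_p-\frac{\wt(K(p))}n+\Lambda\big((1+3\beta)\harm(p)-(1-\beta)\gain(p)\big).
\end{align*}
Now sum over $p\in Y$. By~\eqref{eq:balance}, Lemma~\ref{lem:drift} and $(1-\beta)(1+5\beta)\ge1+3\beta$, the total is at most zero. Hence one of these moves has non-positive score, and we perform it.

There are at most $|Y|^2$ candidate moves. Their gains, harms and scores are rational numbers of polynomial length, determined by the input and the current pair $(S,Y)$. So the move can be found in polynomial time.
\end{proof}

\section{Missing Proof for the Exact Budget}\label{app:exact}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
Properties (i)--(v) hold initially. We check each kind of step.

\paragraph{Save.}
The left side of (i) drops by at least $\eta$, and the newly settled demands are reached by $S_0$. Let $o\in A$. If $\tau_o<\infty$, then $P$ has a facility within $2\tau_o$ of $o$, which reaches every demand containing $o$ with radius at least $\tau_o$. Whether or not $\tau_o$ is finite, the demands that contain $o$ and remain live thus have radius below $\tau_o$. By~\eqref{eq:light}, removing $A$ from $O$ adds at most $2\gamma$ to each coordinate of the penalty. This preserves (ii).

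\paragraph{Delete.}
A dominated facility $i\in O$ would give a saving with $A=\{i\}$, and Step~1 would have applied. So the deleted facility is not in $O$, and all properties are preserved.

\medskip
In the remaining steps there is no saving and no dominated facility. In particular,
\begin{equation}\label{eq:close}
\wt_p>\wt_{i'}-\eta\qquad\text{for all live $i'$ and all }p\in N(i').
\end{equation}

\paragraph{Pivots.}
Let $i$ be a pivot, and suppose that $o,o'\in O\cap N(i)$ are distinct. Since $\tau_o,\tau_{o'}\ge\tau_i$, we have $i\in N(o)\cap N(o')$. By~\eqref{eq:close},
\[
\wt_o+\wt_{o'}-\wt_i>\wt_i-2\eta\ge\eta .
\]
So $(\{o,o'\},\{i\})$ is a saving, a contradiction. Hence $|O\cap N(i)|\le1$.

\paragraph{Discard.}
At most one member of $O$ lies in any demand of $\calD_i$. It is not in $U_i$, so the demands containing it make up at most half of the size of $\calD_i$. As this size exceeds $\gamma$, we discard size at least $\gamma/2$, which completes (vi). The discarded demands were already counted in the penalty, so (ii) is preserved.

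\paragraph{Freeze.}
By~\eqref{eq:bundle}, $O\cap U$ has exactly one member $o$. Thus the rest of $O$ stays live, and (i) is preserved. Since $U$ has diameter at most $2\tau_i$, each of its members reaches every newly settled demand, giving (iii). Each $p\in U$ has $\tau_p\ge\tau_i$, so~\eqref{eq:light} gives (iv).

For (ii), it suffices to show that a newly attached demand $b$ contains no $o'\in O\setminus\{o\}$. Suppose that it does, and choose $p\in F_b\cap U$. Then $d(p,o')\le2r_b<2\tau_i\le2\tau_p$. Hence $o'\in N(p)\subseteq N^2(i)$, so $\tau_{o'}\ge\tau_i$ and $p\in N(o')$. Also $d(p,o)\le2\tau_i\le2\tau_o$, so $p\in N(o)$. Applying~\eqref{eq:close} to $o\in N(i)$ and to $o'\in N(p)$ gives
\[
\wt_o+(\wt_{o'}-\wt_p)>(\wt_i-\eta)-\eta\ge\eta .
\]
So $(\{o,o'\},\{p\})$ is a saving, a contradiction.

\paragraph{Halve.}
Decreasing $\eta$ preserves (i). For (v), we show that all live weights are below $\kappa\eta$ before the step. A live facility $i$ with $\wt_i\ge3\eta$ is not dominated, so $\tau_i$ is finite. It is not a pivot either, so some $i'\in N^2(i)$ has $\tau_{i'}<\tau_i$. By~\eqref{eq:close}, $\wt_{i'}>\wt_i-2\eta$.

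Repeat this while the weight is at least $3\eta$. Each finite value of $\tau$ is one of the $R$ radii, so within $R-1$ repetitions we arrive at a weight below $3\eta$. Therefore $\wt_i<3\eta+2(R-1)\eta=(2R+1)\eta$. If all weights are equal, the same argument shows that they are below $3\eta$.
\end{proof}

\end{document}
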